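\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ed}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\eps}{\varepsilon}
\newcommand{\caH}{\mathcal H}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[AC edge spectrum from an imaginary domain wall]{Absolutely continuous edge spectrum of $\Z_2$ topological insulators from an imaginary domain wall}
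\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bols and Cedzich that a two-dimensional insulator with an odd time-reversal symmetry and a non-trivial $\Z_2$ index has absolutely continuous edge spectrum throughout its bulk gap. The proof adds an imaginary domain wall to the half-space Hamiltonian. The index forces a zero mode, and the current of this mode bounds a spectral measure from below.
\end{abstract}

\maketitle

\section{Introduction}

The edge of a Hall insulator conducts \cite{Halperin}, and the spectral signature of this is absolutely continuous spectrum inside the bulk gap. For Landau Hamiltonians such spectrum was obtained from positive commutators \cite{MMP,FGW}. On the lattice, Bols and Werner \cite{BW} derived it from a non-zero index, using a theorem of Asch, Bourget and Joye \cite{ABJ}. Bols and Cedzich \cite{BC} then treated insulators with an odd time-reversal symmetry, whose edge modes travel in both directions.

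The proof in \cite{BC} passes from the half-space Hamiltonian $\hat H$ to an edge unitary $\ed^{2\pi\iu g(\hat H)}$. It quotes a trace-class estimate for this unitary \cite{EG} and the bulk-edge correspondence \cite{FSSWY}, constructs a symmetric Wold decomposition of a perturbation of it, and concludes by trace-class scattering theory and a change of spectral variable. Recent results for curved interfaces \cite{DSZ} and for Hall insulators with a mobility gap \cite{BY} also rest on a Wold decomposition, quoted from \cite{BC} and \cite{ABJ} respectively. In this note we go from the bulk index to the edge spectrum without any of these steps.

We work with the operator $\hat H-E+\iu\eps\sgn(X_1)$. A straight line of Fredholm operators joins it to the operator that defines the bulk index, so it has a zero mode when that index is odd. The zero mode has energy spread $\eps$ and carries a current $\eps$ across the line $x_1=0$. A singular spectral measure cannot support such states at all energies as $\eps\to0$. Apart from textbook operator theory, everything we use is proved below.

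Several of the ingredients have a history. Adding an imaginary potential to obtain a Fredholm operator goes back to Callias \cite{Callias}, and appears in Higson's proof of the partitioned manifold index theorem \cite{Higson} and in the spectral localizer \cite{LSB}. Closest to our use is the work of Bal \cite{Bal}, who identifies the integer index of a continuum Hamiltonian augmented by a domain wall with its edge conductivity. Fredholm homotopies were applied to the $\Z_2$ bulk-edge correspondence in \cite{FSSWY,BSS}, and the stability of the parity of the kernel is from \cite{AS,SB}. Our weighted estimate is the argument of Combes and Thomas \cite{CT}, and deducing absolute continuity from a commutator is in the tradition of Putnam \cite{Putnam}. What we add is the one-step homotopy of Section \ref{sec:zero} and the spectral bound drawn from the zero mode in Section \ref{sec:ac}.

\section{Setup and Results}

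\subsection{The model and its edge spectrum}

The assumptions are those of \cite{BC}. Let $\caH=\ell^2(\Z^2,\C^n)$ and $\hat\caH=\ell^2(\Z\times\N,\C^n)$, and let $\iota:\hat\caH\to\caH$ be extension by zero. We write $X=(X_1,X_2)$ for the position operators and $A_{xy}$ for the $n\times n$ block of an operator $A$ between the sites $x$ and $y$. Inner products are linear in the second argument.

The \textbf{bulk Hamiltonian} $H$ on $\caH$ and the \textbf{half-space Hamiltonian} $\hat H$ on $\hat\caH$ are self-adjoint. They are exponentially local and differ only near the edge: there are $C,\xi,\xi'>0$ with
\begin{align}
\norm{H_{xy}},\ \norm{\hat H_{xy}}&\le C\ed^{-\norm{x-y}/\xi},\label{eq:local}\\
\norm{(\iota^*H\iota-\hat H)_{xy}}&\le C\ed^{-\norm{x-y}/\xi-y_2/\xi'}\label{eq:boundary}
\end{align}
for all sites $x,y$ of the relevant lattice. The \textbf{odd time-reversal symmetry} is an anti-unitary $\tau$ on $\caH$ with $\tau^2=-1$ that commutes with $X_1$, $X_2$ and $H$, and whose restriction to $\hat\caH$ commutes with $\hat H$. The \textbf{bulk gap} is an open interval $\Delta$ disjoint from $\sigma(H)$.

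Let $P=\chi_{(-\infty,\mu]}(H)$ be the Fermi projection, which is the same for all $\mu\in\Delta$, and put $P^\perp=1-P$. Let $U=\ed^{\iu\arg X}$, where $\arg$ is the polar angle, given any value at the origin. The \textbf{bulk index} \cite{KK} is
\begin{equation}
\ind_2^B(H,\Delta):=\dim\ker(UPU^*-P-1)\mod 2 .
\end{equation}
Our aim is to prove the main theorem of \cite{BC}:

\begin{thm}\label{thm:main}
If $\ind_2^B(H,\Delta)=1$, then $\Delta\subset\sigma_\ac(\hat H)$.
\end{thm}

\subsection{Zero modes of an imaginary domain wall}

On either lattice, let $\Sigma$ be multiplication by $+1$ on $\{x_1\ge0\}$ and by $-1$ on $\{x_1<0\}$. For $E\in\R$ and $\eps>0$ define
\begin{equation}
T_{E,\eps}:=\hat H-E+\iu\eps\Sigma .
\end{equation}
The bulk index enters the proof of Theorem \ref{thm:main} only through the following statement.

\begin{thm}\label{thm:zero}
Let $E\in\Delta$ and $0<\eps\le\frac12\dist(E,\sigma(H))$. Then $T_{E,\eps}$ is Fredholm and
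\begin{equation}
\dim\ker T_{E,\eps}\mod 2\;=\;\ind_2^B(H,\Delta).
\end{equation}
In particular, $T_{E,\eps}$ has a non-zero kernel if the bulk index is $1$.
\end{thm}

As an illustration, replace $\hat H$ by the helical edge $-\iu\sigma_z\partial_x$ on $L^2(\R,\C^2)$. The kernel is then spanned by $\sqrt\eps\,\ed^{-\iu Ex-\eps\abs x}$ in the spin-down component, since the spin-up solution grows. This normalized mode has density $\eps$ at the wall. Lemma \ref{lem:current} shows that every zero mode has a weight of at least this order near the point where the wall meets the edge.

\section{From zero modes to absolutely continuous spectrum}\label{sec:ac}

\subsection{The current of a zero mode}

We use Schur's test in the following form: if $\norm{A_{xy}}\le k(x-y)$, then $\norm A\le\sum_{v\in\Z^2}k(v)$. The constant $C$ may change from line to line.

The effect of the boundary is contained in $D:=H\iota-\iota\hat H$. For some $\nu>0$,
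\begin{equation}\label{eq:D}
\norm{D_{xy}}\le C\ed^{-\nu(\norm{x-y}+\abs{x_2}+y_2)},\qquad x\in\Z^2,\ y\in\Z\times\N .
\end{equation}
For $x$ in the half-space this follows from \eqref{eq:boundary} and $x_2\le y_2+\norm{x-y}$. For the other $x$ we have $D_{xy}=H_{xy}$ and $\abs{x_2}+y_2\le\norm{x-y}$, so it follows from \eqref{eq:local}.

\begin{lem}\label{lem:current}
For every $\delta>0$ there is a Hilbert--Schmidt operator $G:\hat\caH\to\caH$ such that
\begin{equation}
2\eps\norm\psi^2\le\norm{G\psi}^2
\end{equation}
whenever $\dist(E,\sigma(H))\ge3\delta$, $0<\eps\le\delta$ and $T_{E,\eps}\psi=0$.
\end{lem}

\begin{proof}
Let $w=\ed^{-\alpha\abs{X_1}}$ with $0<\alpha<1/\xi$. Then $[w,H]=Rw$ and $[\Sigma,\hat H]=wYw$, where
\[
R_{xy}=\Big(\frac{w(x)}{w(y)}-1\Big)H_{xy},\qquad
Y_{xy}=\frac{\Sigma(x)-\Sigma(y)}{w(x)w(y)}\,\hat H_{xy}.
\]
Since $\abs{w(x)/w(y)-1}\le\ed^{\alpha\norm{x-y}}-1$, Schur's test gives $\norm R\to0$ as $\alpha\to0$. We fix $\alpha$ so that $\norm R\le\delta$. The block $Y_{xy}$ vanishes unless $x$ and $y$ lie on opposite sides of the wall, and in that case $\abs{x_1}+\abs{y_1}\le\norm{x-y}$. Hence $Y$ is bounded, again by Schur's test.

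Now let $(\hat H-E)\psi=-\iu\eps\Sigma\psi$. As $\Sigma^2=1$, we have $\operatorname{Im}\langle\psi,\Sigma\hat H\psi\rangle=-\eps\norm\psi^2$, that is,
\begin{equation}\label{eq:current}
2\eps\norm\psi^2=\langle\psi,\iu[\Sigma,\hat H]\psi\rangle\le\norm Y\,\norm{w\psi}^2 .
\end{equation}
In the full plane the equation for $\psi$ reads $(H-E+\iu\eps\Sigma)\iota\psi=D\psi$. Multiplying by $w$ gives
\[
(H-E+R+\iu\eps\Sigma)\,w\iota\psi=wD\psi .
\]
Here $H-E$ stretches every vector by at least $3\delta$, while $\norm{R+\iu\eps\Sigma}\le2\delta$. Therefore $\delta\norm{w\psi}\le\norm{wD\psi}$. Together with \eqref{eq:current} this proves the inequality for $G:=\delta^{-1}\norm Y^{1/2}\,wD$. This operator is Hilbert--Schmidt because \eqref{eq:D} gives $\norm{G_{xy}}\le C\ed^{-\alpha\abs{x_1}-\nu\abs{x_2}-\nu\norm{x-y}}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

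Let $I\ne\emptyset$ be a bounded open interval with $\overline I\subset\Delta$, and put $\delta=\frac13\dist(I,\sigma(H))>0$. With $G$ from Lemma \ref{lem:current}, define the finite Borel measure
\[
\rho(S):=\Tr\big(G\chi_S(\hat H)G^*\big).
\]
Take $E\in I$ and $0<\eps\le\delta$, and set $z=E+\iu\eps$. Theorem \ref{thm:zero} provides a unit vector $\psi\in\ker T_{E,\eps}$. It satisfies $\norm{(\hat H-z)\psi}^2=\norm{(\hat H-E)\psi}^2+\eps^2=2\eps^2$. By Lemma \ref{lem:current},
\[
2\eps\le\norm{G(\hat H-z)^{-1}(\hat H-z)\psi}^2\le2\eps^2\,\norm{G(\hat H-z)^{-1}}_{\mathrm{HS}}^2 ,
\]
which says that
\begin{equation}\label{eq:poisson}
\int_\R\frac{\eps}{(\lambda-E)^2+\eps^2}\,\dd\rho(\lambda)\ge1\qquad\text{for all }E\in I,\ 0<\eps\le\delta .
\end{equation}

Integrate \eqref{eq:poisson} over $E\in[a,b]\subset I$. The $E$-integral of the kernel is at most $\pi$, and for $\lambda\notin[a,b]$ it tends to zero with $\eps$. By dominated convergence, $\pi\rho([a,b])\ge b-a$. This bound passes to open subsets of $I$, and then by outer regularity to all Borel sets $S\subset I$. Writing $\abs S$ for Lebesgue measure, we have $\pi\rho(S)\ge\abs S$.

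Since $\hat\caH$ is separable, the singular part of $\hat H$ is carried by a Borel set $Z$ with $\abs Z=0$. We have $\rho(I\setminus Z)\ge\abs I/\pi>0$, so $\chi_{I\setminus Z}(\hat H)\ne0$ and $I$ meets $\sigma_\ac(\hat H)$. As $I$ was arbitrary and $\sigma_\ac(\hat H)$ is closed, $\Delta\subset\sigma_\ac(\hat H)$. \qed

\section{Proof of the zero mode theorem}\label{sec:zero}

Fix $E\in\Delta$, put $d=\dist(E,\sigma(H))$, and let $0<\eps\le d/2$. We fill the lower half-plane with a trivial insulator by setting
\[
K:=(\hat H-E)\oplus d\qquad\text{on}\qquad\caH=\iota\hat\caH\oplus(\iota\hat\caH)^\perp .
\]
We write $A\equiv B$ if $A-B$ is compact, and $\re A=\frac12(A+A^*)$.

\subsection{Locality at infinity}

Write $U=c+\iu s$ with $c=\cos\arg X$ and $s=\sin\arg X$, and let $s_\pm=\max(\pm s,0)$. Thus $s_+$ lives above the edge and $s_-$ below it.

\begin{lem}\label{lem:compact}
The operators $c$ and $s_\pm$ commute with $H$, $K$ and $P$ modulo compact operators. Moreover,
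\begin{equation}\label{eq:sectors}
s_+K\equiv s_+(H-E),\qquad s_-K\equiv d\,s_-,\qquad c\,\Sigma\equiv\abs c .
\end{equation}
\end{lem}

\begin{proof}
An operator $A$ with $\norm{A_{xy}}\le C\ed^{-\nu\norm{x-y}}$ is the norm-convergent sum of its diagonals $x-y=v$. It is therefore compact if $A_{y+v,y}\to0$ as $\norm y\to\infty$ for each $v$.

Each $f\in\{c,s_+,s_-\}$ satisfies $f(y+v)-f(y)\to0$, so $[f,H]$ and $[f,K]$ are compact. So is $[f,P]$, because the gap makes $P$ a norm limit of polynomials in $H$. Next, $(H-E-K)\iota=D$, so $(H-E-K)s_+\equiv D\iota^*s_+$. This is compact by \eqref{eq:D}, since $\ed^{-\nu y_2}s_+(y)=y_2\ed^{-\nu y_2}/\norm y\to0$ on the half-space. Its adjoint gives the first relation in \eqref{eq:sectors}. The other two hold exactly, except possibly at the origin.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}}

Consider the segment $F_t=(1-t)F_0+tF_1$, $0\le t\le1$, with endpoints
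\[
F_0:=\iu PUP+P^\perp,\qquad F_1:=K+\iu\eps\Sigma=T_{E,\eps}\oplus(d+\iu\eps\Sigma).
\]
The second summand of $F_1$ is invertible, so $\dim\ker F_1=\dim\ker T_{E,\eps}$. At the other end, $F_0\psi=0$ means $P^\perp\psi=0$ and $PU\psi=0$. This holds exactly when $U\psi$ is annihilated by the sum of projections $UP^\perp U^*+P=-(UPU^*-P-1)$. Hence $\dim\ker F_0$ has parity $\ind_2^B(H,\Delta)$.

The anti-unitary $\tau$ commutes with $P$, $K$ and $\Sigma$, and $\tau U\tau^*=U^*$, so $\tau F_t\tau^*=F_t^*$. By Lemma \ref{lem:parity} it remains to show that every $F_t$ is Fredholm. By Atkinson's theorem this means that $F_t$ is invertible in the Calkin algebra of bounded operators modulo compact ones. The inequalities below are meant in that algebra, and we use Lemma \ref{lem:compact} freely.

Since $[U,P]\equiv0$, we have $F_0^*F_0\equiv F_0F_0^*\equiv1$, which settles $t=0$. For $t>0$ let
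\begin{equation}
M:=s_+J+s_--\iu c,\qquad\text{where}\quad J:=P^\perp-P=\sgn(H-E).
\end{equation}
As $J^2=1$ and $s_+s_-=0$, we have $M^*M\equiv MM^*\equiv s_+^2+s_-^2+c^2=1$. From $MP=-\iu U^*P$ and $MP^\perp=(\abs s-\iu c)P^\perp$ we get
\begin{equation}\label{eq:F0}
\re(MF_0)\equiv P+\abs sP^\perp\ge0 .
\end{equation}
On the other hand, \eqref{eq:sectors} gives
\[
MF_1\equiv s_+\big(\abs{H-E}+\iu\eps J\Sigma\big)+s_-(d+\iu\eps\Sigma)-\iu cK+\eps\abs c .
\]
The bracket that multiplies $s_+$ commutes with $s_+$ in the Calkin algebra, and its real part is at least $d-\eps\ge\eps$. Also $\re(\iu s_-\Sigma)=0$ and $\re(\iu cK)\equiv0$. Therefore
\begin{equation}\label{eq:F1}
\re(MF_1)\ge\eps s_++d\,s_-+\eps\abs c\ge\eps(\abs s+\abs c)\ge\eps .
\end{equation}
Combining \eqref{eq:F0} and \eqref{eq:F1} yields $\re(MF_t)\ge t\eps>0$. An element of a unital $C^*$-algebra whose real part is bounded below by a positive number is invertible. So $MF_t$ is invertible in the Calkin algebra, and since $M$ is unitary there, so is $F_t$. \qed

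\begin{remark}
The proof that $F_t$ is Fredholm does not use $\tau$. Without the symmetry it shows that $T_{E,\eps}$ and $PUP+P^\perp$ have the same Fredholm index. If this integer is non-zero, then $T_{E,\eps}$ or $T_{E,\eps}^*$ has a zero mode. Lemma \ref{lem:current} holds with the same $G$ when $\Sigma$ is replaced by $-\Sigma$, so Section \ref{sec:proofmain} also proves the theorem of \cite{BW} for Hall insulators.
\end{remark}

\appendix

\section{Parity of the kernel}

The following fact is standard \cite{AS,SB}. We include its proof for completeness.

\begin{lem}\label{lem:parity}
Let $\tau$ be an anti-unitary on $\caH$ with $\tau^2=-1$. On the set of Fredholm operators $F$ with $\tau F\tau^*=F^*$, the parity of $\dim\ker F$ is locally constant in the norm topology.
\end{lem}

\begin{proof}
Let $N=\ker F$. Then $\ker F^*=\tau N$, so $F$ maps $N^\perp$ isomorphically onto $(\tau N)^\perp$. If $F'$ is in the same set and close to $F$, its compression $N^\perp\to(\tau N)^\perp$ is still invertible. Hence $L:=\{\psi:F'\psi\in\tau N\}$ is a complement of $N^\perp$, and $\dim L=\dim N$. The bilinear form $\omega(\phi,\psi):=\langle\tau\phi,F'\psi\rangle$ is antisymmetric, because
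\[
\langle\tau\phi,F'\psi\rangle=\langle\tau F'\phi,\psi\rangle=\langle\tau\psi,\tau^2F'\phi\rangle=-\langle\tau\psi,F'\phi\rangle .
\]
It vanishes on $N^\perp\times L$. So a vector $\psi\in L$ satisfies $\omega(L,\psi)=0$ if and only if $\omega(\caH,\psi)=0$, that is, $F'\psi=0$. As $\ker F'\subset L$, the rank of $\omega$ on $L$ is $\dim N-\dim\ker F'$, and an antisymmetric form has even rank.
\end{proof}

\end{document}
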